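\documentclass[prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}
\title{Decay Laws of the Higgs Mode Excited by a Nonuniform Interaction Ramp in the BCS-BEC Crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Higgs mode of a Fermi superfluid lies at the pair-breaking edge and therefore decays algebraically. After a uniform change of the scattering length, the decay is known to be $t^{-1/2}$ for chemical potential $\mu>0$ and $t^{-3/2}$ for $\mu<0$. We derive the decay laws and their amplitudes for ramps that vary in space, using the linearized time-dependent Bogoliubov-de Gennes equations at arbitrary coupling. For $\mu>0$, a periodic ramp with wave number $0<q\le2\sqrt{2m\mu}/\hbar$ leaves an oscillation that decays as $1/(t\ln^2t)$. This tail comes from amplitude-phase coupling, and it outlasts the $t^{-2}$ tail of the particle-hole symmetric theory. A smooth ramp confined in $d$ directions gives $1/t$ for $d=1$ and $1/(t\ln^2t)$ for $d=2,3$ when $\mu>0$. It gives $t^{-(3+d)/4}$ at $\mu=0$ and $t^{-(3+d)/2}$ when $\mu<0$. In each geometry the asymptotic exponent takes only discrete values through the crossover.
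\end{abstract}
\maketitle

The amplitude of a superfluid order parameter can oscillate about its equilibrium value, and this motion is known as the Higgs mode \cite{pekker}. It has been detected in superconducting films \cite{matsunaga}, in ultracold Fermi gases \cite{behrle,dyke}, and recently in a cavity simulator of fermion pairing \cite{maruko}. In atomic gases the scattering length can be controlled in space as well as in time \cite{arunkumar}. One can therefore ask how the decay of the mode depends both on the coupling and on the shape of the region in which it is excited.

For a uniform excitation, Volkov and Kogan \cite{volkov} obtained a decay $t^\gamma$ with $\gamma=-1/2$ on the BCS side, and Gurarie \cite{gurarie} obtained $\gamma=-3/2$ on the BEC side. These results were extended to strong quenches \cite{ydgf} and to nonzero temperature \cite{kurkjianT}. Tokimoto, Tsuchiya and Nikuni \cite{ttn} simulated the ramp protocol of Ref.~\cite{scott} and found a fitted exponent that passes continuously between the two values. At nonzero wave vector the response has a damped pole behind the continuum \cite{andrianov,kktc,ck}; the two-dimensional gas is treated in Ref.~\cite{phan}. The late-time signal, however, is set by the edge of the continuum. Nosov, Andriyakhina and Burmistrov \cite{nosov} showed that the edge gives a $t^{-2}$ tail in the particle-hole symmetric limit, with or without disorder, and they studied its spreading in space. Castin and Kurkjian \cite{ck} computed the spectral densities through the crossover, and traced a sharp peak of the modulus response at $2\Delta$ to an edge singularity. To our knowledge, the long-time laws of nonuniform Higgs oscillations in the three-dimensional crossover have not been determined.

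Here we derive these laws, which are collected in Table~\ref{tab}, together with their amplitudes. Periodic ramps are treated at every wave number and every coupling. Localized ramps are treated at every coupling, for profiles without short wavelengths. The results are exact for mean-field theory at zero temperature, to first order in the height of the ramp, and the derivations use no numerical input.

\begin{table}[h]
\caption{Envelope of the Higgs oscillation at a fixed point as $t\to\infty$, with $\hbar=2m=1$. The uniform laws for $\mu\ne0$ are those of Refs.~\cite{volkov,gurarie}. In the last row $t^{-3/2}$ becomes $t^{-1/2}$ exactly when the sound branch touches the continuum at $q$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Profile of the ramp & $\mu>0$ & $\mu=0$ & $\mu<0$\\ \hline
uniform ($d=0$) & $t^{-1/2}$ & $t^{-3/4}$ & $t^{-3/2}$\\
slab ($d=1$) & $t^{-1}$ & $t^{-1}$ & $t^{-2}$\\
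column ($d=2$) & $(t\ln^2t)^{-1}$ & $t^{-5/4}$ & $t^{-5/2}$\\
spot ($d=3$) & $(t\ln^2t)^{-1}$ & $t^{-3/2}$ & $t^{-3}$\\
periodic, $0<q^2\le4\mu$ & $(t\ln^2t)^{-1}$ & & \\
periodic, $q^2>\max(4\mu,0)$ & $t^{-3/2}$ & $t^{-3/2}$ & $t^{-3/2}$
\end{tabular}
\end{ruledtabular}
\end{table}

We consider an infinite, unpolarized three-dimensional gas with a zero-range interaction, and set $\hbar=2m=1$. The ground state has order parameter $\Delta>0$ and quasiparticle energy $E_k=[(k^2-\mu)^2+\Delta^2]^{1/2}$. Put $\xi_\pm=(\bm k\pm\bm q/2)^2-\mu$, $E_\pm=(\xi_\pm^2+\Delta^2)^{1/2}$ and $S=E_++E_-$. The linearized Bogoliubov-de Gennes equations couple the modulus and the phase of the order parameter through the matrix \cite{cks,ck}
\begin{equation}
M(z,q)=\frac1\pi\int d^3k\left[\frac{\bm 1}{E_k}-\frac{WW^T}{S-z}-\frac{\bar W\bar W^T}{S+z}\right].\label{M}
\end{equation}
Here $z$ is the complex frequency, $W=(W_1,W_2)^T$, $\bar W=(W_1,-W_2)^T$, and
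\begin{equation}
W_{1,2}^2=\frac{E_+E_-+\xi_+\xi_-\mp\Delta^2}{2E_+E_-},\qquad W_1W_2=\frac{\xi_+}{2E_+}+\frac{\xi_-}{2E_-}.
\end{equation}
This is $16\pi^2$ times the zero-range limit of the matrix in Eqs.~(7)--(10) of Ref.~\cite{ck}, with the modulus listed first. A change of the scattering length $a$ changes the attractive coupling by $\delta(1/g)=-\delta(1/a)/8\pi$. In the gap equation this is a source for the modulus alone, so that
\begin{equation}
\delta|\Delta|=2\pi\Delta\,\chi\,\delta(1/a),\qquad \chi=(M^{-1})_{11}=\left(M_{11}-M_{12}^2/M_{22}\right)^{-1}.\label{chi}
\end{equation}

The protocol is $\delta(1/a)=f(\bm r)h(t)$ with $f$ real. The ramp $h$ has bounded variation, vanishes for $t<0$ and equals $1$ for $t>t_1$. Then
\begin{equation}
\delta|\Delta|(\bm r,t)=i\Delta\int_{\mathbb R+i0}\frac{dz}{z}\,e^{-izt}R(z)G(z),\qquad R(z)=\int e^{izt}\,dh(t),\label{resp}
\end{equation}
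where $G$ is obtained by multiplying each Fourier component of $f$ by $\chi(z,q)$ and evaluating the sum at $\bm r$.

Let $\mu_q=\mu-q^2/4$. The pair-breaking edge $\omega_q=\min_{\bm k}S$ equals $2\Delta$ for $\mu_q\ge0$ and $2(\Delta^2+\mu_q^2)^{1/2}$ for $\mu_q<0$. We set $\omega_{\rm H}=\omega_q$ for a periodic ramp and $\omega_{\rm H}=\omega_0$ for a localized one. The Higgs oscillation $H$ is the part of Eq.~(\ref{resp}) with frequencies near $\pm\omega_{\rm H}$. To define it, take a smooth function $\Theta$ of sufficiently small support that equals $1$ near $\omega_{\rm H}$, and assume $R(\omega_{\rm H})\neq0$. Then
\begin{equation}
H=-\frac{4\pi\Delta}{\omega_{\rm H}}{\rm Re}\left[R(\omega_{\rm H})A(t)e^{-i\omega_{\rm H}t}\right],\quad
A(t)=\int\frac{d\omega}{2\pi i}\,\Theta(\omega)\frac{\omega_{\rm H}R(\omega)}{\omega R(\omega_{\rm H})}G(\omega+i0)e^{-i(\omega-\omega_{\rm H})t}.\label{H}
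\end{equation}
The asymptotic form of the envelope $A$ will not depend on $\Theta$. For broad localized ramps we also bound the rest of the signal, at the end of the paper.

The derivations rest on three preliminary facts. The first is a form of $M$ in which signs can be read off. Write $\xi_\pm=\xi\pm u$, with $\xi=k^2-\mu_q$ and $u=qv$, where $v$ is the component of $\bm k$ along $\bm q$. Define $\theta,\phi$ by $\xi_\pm=\Delta\sinh(\theta\pm\phi)$, and put $\eta=\Delta\sinh\theta$, $\epsilon=\Delta\cosh\theta$, $y=\cosh\phi$. The addition formulas give
\begin{equation}
\xi=\eta y,\quad S=2\epsilon y,\quad y^2=1+\frac{u^2}{\epsilon^2},\quad E_+E_-=\epsilon^2+\frac{\Delta^2u^2}{\epsilon^2},\quad W=\frac{(\eta,\epsilon)^T}{\sqrt{E_+E_-}}.
\end{equation}
We have $d^3k=\pi\,dv\,d\xi$, and $d\xi=E_+E_-\,d\eta/(\epsilon^2y)$ at fixed $v$. In Eq.~(\ref{M}) we may replace $1/E_k$ by $S/(2E_+E_-)$, because the difference is a second difference of a function that decays as $k^{-2}$ and so integrates to zero. With $w=z/2$ and $\kappa^2=\Delta^2-w^2$, this yields
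\begin{equation}
M=\int\frac{T}{D}\,d\sigma,\qquad T=\begin{pmatrix}u^2+\kappa^2&-w\eta/y\\-w\eta/y&u^2-w^2\end{pmatrix},\qquad d\sigma=\frac{S\,d^3k}{2\pi E_+E_-}=\frac{dv\,d\eta}{\epsilon}.\label{rep}
\end{equation}
The domain is $\eta y\ge v^2-\mu_q$, and the denominator is
\begin{equation}
D=S^2/4-w^2=\eta^2+u^2+\kappa^2=\xi^2+u^2(1-4\xi^2/S^2)+\kappa^2.\label{D}
\end{equation}

For $q>0$ and $\mu_q\ge0$ it follows that
\begin{equation}
m_q\equiv M_{11}(2\Delta,q)=\int\frac{u^2\,d\sigma}{\eta^2+u^2}>0,\qquad b_q\equiv-M_{12}(2\Delta,q)=\Delta\int\frac{\eta\,d\sigma}{y(\eta^2+u^2)}>0.\label{mb}
\end{equation}
For the second inequality, note that at fixed $v$ the variable $\eta$ runs over a half-line $\eta\ge\eta_0$. The integrand is odd in $\eta$, so the integral equals the one over $\eta\ge|\eta_0|$. At $q=0$ the same cancellation gives $b_0=\int_{-\infty}^\infty dv\,{\rm arsinh}(\Delta/|v^2-\mu|)$. Thus the amplitude-phase coupling at the edge does not vanish at any coupling.

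For $\mu_q<0$, put $s=-\mu_q$ and take $z=\omega_q$. Then $\kappa^2=-s^2$, $D\ge0$ and $\xi\ge s$. Direct substitution gives
\begin{equation}
N\equiv sT_{22}-wT_{12}=\frac{w^2(\xi-s)}{y^2}+\frac{su^2D}{\epsilon^2y^2},\qquad (w,-s)\,T\,(w,-s)^T=\Delta^2u^2+2sN.\label{N}
\end{equation}
Both expressions are positive for $k\ne0$.

The second fact locates the poles of $\chi$. For $q>0$, $\det M$ has no zero in ${\rm Im}\,z>0$ or on $z>\omega_q$, and it has at most one zero in $0<z\le\omega_q$. To prove this, write
\begin{equation}
\frac{M(z)}{z}=\frac{M(0)}{z}-\frac1\pi\int\frac{d^3k}{S}\left[\frac{WW^T}{S-z}-\frac{\bar W\bar W^T}{S+z}\right],
\end{equation}
where $M(0)\ge0$ by Eq.~(\ref{rep}). The imaginary part of $M/z$ is negative definite for ${\rm Im}\,z>0$, so $M$ is invertible there. On $0<z<\omega_q$ the eigenvalues of $M/z$ decrease strictly. The larger one stays positive, by $M_{11}>0$ if $\mu_q\ge0$ and by Eq.~(\ref{N}) if $\mu_q<0$. Above the edge, $-{\rm Im}\,M$ is the integral of $WW^T$ over arcs of a circle $\eta^2+u^2={\rm const}$. It is positive definite because $W_1/W_2=\eta/\epsilon$ varies along an arc. This proves the claim.

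At $q=0$ we have instead the familiar factorization \cite{gurarie,ydgf} $\det M=-w^2L(i\kappa)L(-i\kappa)$, with $L(x)=\int d\sigma/(\eta-x)$. The function $L$ is positive for real $x\le-\mu$. Elsewhere, including on its cut, it has a nonzero imaginary part. Hence $\det M(z,0)\neq0$ for $z\ne0$.

The third fact converts an edge singularity into a decay law, and is a version of the standard transfer method \cite{flajolet}. Put $\zeta=\omega_{\rm H}-z$, so that the upper half-plane is $-\pi<\arg\zeta<0$. Suppose that, for small $|\zeta|>0$, $G$ continues analytically to the sector $\mathcal S$ given by $-9\pi/8\le\arg\zeta\le\pi/8$. Then for $|\nu|<1$ and $n\ge0$,
\begin{equation}
-\zeta\frac{dG}{d\zeta}=\frac{C+o(1)}{\zeta^{\nu}\,\bigl|\ln|\zeta|\bigr|^{n}}\ \text{ in }\mathcal S\quad\Longrightarrow\quad A(t)=\frac{C+o(1)}{\Gamma(\nu+1)}\,\frac{(it)^{\nu-1}}{\ln^nt}.\label{transfer}
\end{equation}
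To see this, deform the contour in Eq.~(\ref{H}) where $\Theta=1$, so that it passes above $\omega_{\rm H}$ at distance $1/t$ and descends along both sides of $\mathcal S$. Integrate by parts once. The integrand is smooth on the outer parts of the contour, which contribute $O(t^{-\infty})$, meaning less than any power of $t$. On the inner part, rescale $\zeta$ by $1/t$. Dominated convergence and Hankel's integral for $1/\Gamma$ then give Eq.~(\ref{transfer}). On the same contour, terms $O(\zeta\ln\zeta)$ and $O(\zeta^{1/2})$ in $G$ contribute $O(t^{-2}\ln t)$ and $O(t^{-3/2})$.

We begin with a periodic ramp $f\propto\cos\bm q\cdot\bm r$, for which $G=f(\bm r)\chi(z,q)$. For $\mu>0$ and $0<q<2\sqrt\mu$, the result is
\begin{equation}
\frac{A(t)}{f(\bm r)}=\frac{C_q}{it}\int_0^\infty\frac{e^{-x}\,dx}{\ln^2(i\Omega_qt/x)+\pi^2}+O\!\left(\frac{\ln t}{t^2}\right)\sim\frac{C_q}{it\ln^2t},\qquad C_q=\frac{q\,b_q^2}{\pi\Delta\,m_q^2}>0.\label{res1}
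\end{equation}
The frequency $\Omega_q>0$ is defined in Eq.~(\ref{log}) below. The integral sums all corrections in powers of $1/\ln t$.

To derive Eq.~(\ref{res1}), note that at $\kappa=0$ the denominator $D$ vanishes only at $u=\eta=0$, an interior point of the domain. Near this point, use polar coordinates with $\rho^2=u^2+\eta^2$. The angular average $\bar T$ of $T/(q\epsilon)$ is analytic in $\rho^2$, and $\pi\int_0 d\rho^2\,\bar T(\rho^2)/(\rho^2+\kappa^2)$ equals $-\pi\bar T(-\kappa^2)\ln\kappa^2$ plus an analytic function of $\kappa^2$. At $\rho=\kappa=0$ the only nonzero entry is $\bar T_{22}=-\Delta/q$. Since $\kappa^2=\Delta\zeta-\zeta^2/4$, we obtain
\begin{equation}
M_{11}=m_q,\quad M_{12}=-b_q,\quad M_{22}=\frac{b_q^2}{m_q}-\frac{\pi\Delta}{q}\ln\frac{\Omega_q}{\zeta},\qquad \chi=\frac1{m_q}-\frac{C_q}{\ln(\Omega_q/\zeta)},\label{log}
\end{equation}
all up to $O(\zeta\ln\zeta)$ in $\mathcal S$. The third equation defines $\Omega_q$. For the explicit term in $\chi$, collapse the contour onto the vertical line below $2\Delta$. The jump across that line gives Eq.~(\ref{res1}).

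At $q=2\sqrt\mu$ the point $u=\eta=0$ lies on the smooth boundary of the domain. The average $\bar T$ is then analytic in $\rho$, with half the former value at $\rho=0$. So Eq.~(\ref{log}) holds with $\pi\Delta/q$ halved and with errors $O(\zeta^{1/2})$. Equation~(\ref{res1}) holds with $C_q$ doubled and with error $O(t^{-3/2})$.

If $b_q$ is set to zero, the leading singularity of $\chi$ is the $\zeta\ln\zeta$ term of $M_{11}$, which gives the $t^{-2}$ tail of Ref.~\cite{nosov}. By Eq.~(\ref{mb}), the slower tail (\ref{res1}) always takes over in the clean neutral gas. At weak coupling it does so late, because the particle-hole asymmetry measured by $b_q$ is small.

The remaining wave numbers have $s=-\mu_q>0$. Let $w=\omega_q/2$, $M_{\rm e}=M(\omega_q,q)$ and $W_{\rm e}=(s/w,1)^T$. If $\det M_{\rm e}\ne0$, the result is
\begin{equation}
\frac{A(t)}{f(\bm r)}\sim\frac{\sqrt\pi\,Z_q^2}{\alpha_\perp\sqrt{\alpha_\parallel}}\,(it)^{-3/2},\qquad Z_q=(M_{\rm e}^{-1}W_{\rm e})_1\neq0,\label{res2}
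\end{equation}
where $\alpha_\perp=2s/w$ and $\alpha_\parallel=\alpha_\perp+\Delta^2q^2/w^3$. If $\det M_{\rm e}=0$, so that the discrete branch touches the continuum \cite{cks}, then $A$ is asymptotic to a nonzero multiple of $f(\bm r)t^{-1/2}$.

Indeed, convexity gives $S\ge2(\xi^2+\Delta^2)^{1/2}$, so $\bm k=0$ is the only minimum of $S$. Near it, $S\simeq\omega_q+\alpha_\perp k_\perp^2+\alpha_\parallel v^2$. The analytic Morse lemma, applied to Eq.~(\ref{M}), shows that $M=P_0+P_1\sqrt{\omega_q-z}$ with $P_0,P_1$ analytic in $(z,\bm q)$. Explicitly,
\begin{equation}
M=M_{\rm e}+\frac{2\pi\sqrt\zeta}{\alpha_\perp\sqrt{\alpha_\parallel}}\,W_{\rm e}W_{\rm e}^T+O(\zeta).\label{sqrt}
\end{equation}
By Eq.~(\ref{N}), the adjugate matrix satisfies $({\rm adj}\,M_{\rm e}\,W_{\rm e})_1=w^{-1}\int N\,d\sigma/D>0$. If $M_{\rm e}$ is invertible, this proves $Z_q\ne0$, and Eq.~(\ref{transfer}) with $\nu=-1/2$ gives Eq.~(\ref{res2}). Otherwise ${\rm adj}\,M_{\rm e}\propto\bm e\bm e^T$, where $\bm e$ is the null vector of $M_{\rm e}$, and the same inequality shows that $e_1\ne0$ and $\bm e\cdot W_{\rm e}\ne0$. Then $\chi$ diverges in proportion to $e_1^2/[(\bm e\cdot W_{\rm e})^2\sqrt\zeta]$, and Eq.~(\ref{transfer}) applies with $\nu=1/2$. This completes the periodic case.

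The speed of the ramp enters all the leading terms only through $R(\omega_{\rm H})$. A monotonic ramp has $|R|\le1$, with equality for a sudden quench. A linear ramp has $|R(\omega_{\rm H})|=|\sin x/x|$ with $x=\omega_{\rm H}t_1/2$. The half-period ramp recommended in Ref.~\cite{ttn} therefore keeps a fraction $2/\pi$ of the largest amplitude in every geometry. A ramp lasting one full period removes the leading tail.

We next consider a ramp that depends on $d$ coordinates and is localized in them. We assume that its $d$-dimensional Fourier transform $\hat f$ is smooth, is supported in $q\le Q$, and is analytic and nonzero near $\bm q=0$. A Gaussian with its shortest wavelengths removed is an example. For $\mu>0$ we allow any $Q<2\sqrt\mu$. For $\mu\le0$ we take $Q$ below a positive bound that depends only on $\mu$ and $\Delta$. The uniform ramp is included as $d=0$, with $\hat f(0)=f$.

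The results at fixed $\bm r$ are as follows. For $\mu>0$, with $c=2\pi\sqrt\mu$,
\begin{equation}
A(t)\sim\begin{cases}
\dfrac{c\,\hat f(0)}{c^2+b_0^2}\left(\dfrac{\Delta}{i\pi t}\right)^{1/2},&d=0,\\[3mm]
\dfrac{\Delta\,\hat f(0)}{2\pi^2\mu}\,\dfrac1{it},&d=1,\\[3mm]
\dfrac{1}{it\ln^2t}\displaystyle\int\frac{d^dq}{(2\pi)^d}\,C_q\hat f(\bm q)e^{i\bm q\cdot\bm r},&d=2,3.
\end{cases}\label{res3}
\end{equation}
Because $C_q>0$, the last integral is a nonzero analytic function of $\bm r$. It can vanish only on a set of measure zero, where $A$ is of smaller order. For $\mu=0$,
\begin{equation}
A(t)\sim\frac{K_d\,\hat f(0)}{\Gamma(1/4)^4\Delta}\left(\frac{\Delta}{it}\right)^{(3+d)/4},\qquad K_d=\int\frac{d^dq}{(2\pi)^d}\int d^3k\,e^{-\Sigma},\label{res4}
\end{equation}
where $\Sigma=(k^2+q^2/4)^2+(\bm k\cdot\bm q)^2$ and the variables in $K_d$ are dimensionless. For $\mu<0$,
\begin{equation}
A(t)\sim\pi^2Z_0^2\,\hat f(0)\left(\frac{\omega_0}{4\pi i|\mu|t}\right)^{(3+d)/2},\qquad \frac1{Z_0}=-2\omega_0\int_0^\infty\frac{dk}{E_k}.\label{res5}
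\end{equation}

For $\mu\ge0$ these laws cannot be obtained by simply integrating Eqs.~(\ref{res1}) and (\ref{res2}) over $\bm q$, since the limits $q\to0$ and $\zeta\to0$ do not commute. We need estimates that are uniform in both variables. For $d\ge1$ we write $G=\int_0^Qq^{d-1}F(q)\chi\,dq$, where $F$ is the angular integral of $(2\pi)^{-d}\hat fe^{i\bm q\cdot\bm r}$. The function $F$ is even and analytic near $0$, which allows us to use complex $q$.

We derive Eq.~(\ref{res3}) first. Let $\varrho=|q|+|\kappa|$ be small and $|\arg(\kappa^2/q^2)|\le3\pi/4$. Let $\tau\in[0,1]$ be the absolute value of the cosine between $\bm k$ and $\bm q$, and define
\begin{equation}
p=q^2\tau^2,\quad\lambda=\sqrt{\kappa^2+\mu p},\quad I=\int_0^1\frac{d\tau}{\lambda},\quad J=\int_0^1\lambda\,d\tau,\quad\Lambda=1+\ln\frac{\varrho}{|\kappa|}.
\end{equation}
We write $X\asymp X'$ when $X/X'$ lies between two positive constants. The condition on the argument gives $|\lambda|^2\asymp|\kappa|^2+|p|$. Also, all values of $\lambda$, and hence $J$ and $1/I$, lie in one sector of opening $3\pi/8$. No cancellation can occur, and so
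\begin{equation}
|J|\asymp\varrho,\qquad|I|\asymp\Lambda/\varrho,\qquad|Y_0|\asymp\varrho,\quad\text{where}\quad Y_0=\frac c\Delta\left(J+\frac{b_0^2}{c^2I}\right).\label{sizes}
\end{equation}
We now show that $Y_0$ approximates $Y=1/\chi$.

Split the integral (\ref{rep}) at a thin, fixed shell around $k^2=\mu$. The part outside the shell is analytic in $(q^2,\kappa^2)$. Inside, $d\sigma=j\,d\xi\,d\tau$ with $j=c/(\pi\Delta)$ at $\xi=q=0$, and all factors are analytic in $(\xi,p,q^2,\kappa^2)$. By Eq.~(\ref{D}), $D=\xi^2+\kappa^2+p\,[\mu+O(|\xi|+|q|^2)]$. The Weierstrass preparation theorem gives
\begin{equation}
D=U\left[(\xi-\xi_c)^2+\ell^2\right],\qquad U=1+O(p),\quad\xi_c=O(p),\quad\ell^2=\kappa^2+p\,[\mu+O(\varrho^2)].
\end{equation}
Divide $jT/U$ by the quadratic factor. The $\xi$ integral is then an analytic function plus a term $B$, equal to $\pi/\ell$ times the mean of $jT/U$ over the two roots $\xi_c\pm i\ell$. At the roots $T_{11}=-\xi^2/y^2$, while $T_{12}$ is $\xi$ times an analytic function. Therefore
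\begin{equation}
M=M^{\rm reg}+\int_0^1B\,d\tau,\quad B_{11}=\frac{c\lambda}{\Delta}[1+O(\varrho)],\quad B_{22}=-\frac{c\Delta}{\lambda}[1+O(\varrho)],\quad B_{12}=O(\lambda),\label{B}
\end{equation}
with $M^{\rm reg}$ analytic in $(q^2,\kappa^2)$. Setting $q=0$ and letting $\kappa\to0$ shows that $M_{11}^{\rm reg}=O(\varrho^2)$ and $M_{12}^{\rm reg}=-b_0+O(\varrho^2)$.

The bounds on $B$ persist when $\kappa^2$ moves in a disk whose radius is a small multiple of $|\lambda|^2$. By Cauchy's estimate, the derivative $\vartheta=\kappa\partial_\kappa$ multiplies each error bound by $O(|\kappa/\lambda|^2)$. Integration over $\tau$ gives
\begin{align}
M_{11}&=cJ/\Delta+O(\varrho^2),&\vartheta M_{11}&=c\,\vartheta J/\Delta+O(|\kappa|^2\Lambda),\nonumber\\
M_{22}&=-c\Delta I+O(\Lambda),&\vartheta M_{22}&=-c\Delta\,\vartheta I+O(1),\\
M_{12}&=-b_0+O(\varrho),&\vartheta M_{12}&=O(|\kappa|^2\Lambda/\varrho).\nonumber
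\end{align}
Here $\vartheta J=\kappa^2I$, $\vartheta I=-(\kappa^2+\mu q^2)^{-1/2}$ and $|\kappa|^2\Lambda^3=O(\varrho^2)$. Substitution in Eq.~(\ref{chi}) gives $Y=Y_0[1+O(\varrho)]$, $\vartheta Y_0=O(\varrho/\Lambda^2)$ and $\vartheta(Y-Y_0)=O(\varrho^2/\Lambda^2)$. Thus $\chi$ has no pole in this region, and with $\chi_0=1/Y_0$,
\begin{equation}
\vartheta\chi=\vartheta\chi_0+O(\Lambda^{-2}),\qquad\vartheta\chi_0=O(\varrho^{-1}\Lambda^{-2}).\label{key}
\end{equation}

We use these bounds to continue $G$ to $\mathcal S$. For $-\pi/2<\arg\zeta<0$ we may move the $q$ integral to a contour $\mathcal C$ that follows the ray $\arg q=-\pi/4$ to a small radius $q_1$, returns to the real axis along an arc, and continues to $Q$. On the ray, Eq.~(\ref{key}) holds for all small $\zeta\in\mathcal S$. On $[q_1,Q]$, Eq.~(\ref{log}) holds uniformly.

Equation~(\ref{log}) also extends to small complex $q\neq0$, and in particular to the arc. To see this, set $x=q\tau$ in Eq.~(\ref{B}). The integral takes the form $q^{-1}\int_0^q g(x^2)(x^2+\beta\kappa^2)^{-1/2}dx$, with $g$ and $\beta\neq0$ analytic in $(q^2,\kappa^2)$. For $|\kappa|\ll|q|$ this is an analytic function plus an analytic multiple of $\ln\kappa^2$, and its coefficients continue those found for real $q$. In particular $m_q=(\pi\mu q/\Delta)[1+O(q)]$ and $C_q=O(1/q)$. Hence $G$ is analytic for small $\zeta\in\mathcal S$.

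We can now apply Eq.~(\ref{transfer}), using $\zeta\partial_\zeta=\frac12[1+O(\zeta)]\vartheta$. For $d=0$ we have $J=1/I=\kappa$, and $\nu=1/2$ gives the first line of Eq.~(\ref{res3}). For $d=1$ we use that $\chi_0$ is homogeneous of degree $-1$ in $(\kappa,q)$, so that $\vartheta\chi_0=-\partial_q(q\chi_0)$. The error in Eq.~(\ref{key}), the term with $F(q)-F(0)$ and the outer part of $\mathcal C$ all contribute $o(1)$ to $\vartheta G$. As $\kappa\to0$ at fixed $q$, we have $1/I\to0$ and $J\to\sqrt\mu\,q/2$. Therefore
\begin{equation}
-\zeta\frac{dG}{d\zeta}\to\frac{F(0)}2\lim_{\kappa\to0}q\chi_0=\frac{F(0)\Delta}{2\pi\mu},\qquad F(0)=\frac{\hat f(0)}{\pi},
\end{equation}
which gives the second line.

For $d=2,3$, Eq.~(\ref{log}) shows that $-\ln^2|\zeta|\,\zeta\partial_\zeta\chi\to C_q$ at each $q\ne0$ on $\mathcal C$. On the ray, $\bigl|\ln|\kappa|\bigr|\le\Lambda(1+\bigl|\ln|q|\bigr|)$. By Eq.~(\ref{key}), the integrand is then bounded by a multiple of $|q|^{d-2}(1+\bigl|\ln|q|\bigr|)^2$, which is integrable. We pass to the limit under the integral and return the contour to the real axis. Equation~(\ref{transfer}) with $\nu=0$ and $n=2$ gives the third line.

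For Eq.~(\ref{res4}) we redefine $\varrho=|q|+|\kappa|^{1/2}$, and deform both the $k$ and the $q$ contours near the origin onto the ray of argument $-\pi/8$. While the arguments of $k$ and $q$ lie in $[-\pi/8,0]$, every term of $\Sigma$ has argument in $[-\pi/2,0]$. Hence $|\Sigma|\asymp|k|^4+|q|^4$, and Eq.~(\ref{D}) gives $D=\Sigma+\kappa^2+O(|\Sigma|^2)$. It follows that $|D|\asymp|k|^4+\varrho^4$ during the deformation if $-\pi/2<\arg\zeta<0$. The same holds on the final contours for all small $\zeta\in\mathcal S$, because $\arg\Sigma=-\pi/2$ when both variables are on the ray and $|\Sigma|\gg|\kappa|^2$ otherwise.

Large $k$ contributes an analytic function of $(q^2,\kappa^2)$. At small $k$, the integrands of $M_{11}$ and $M_{12}+b_0$ with respect to $dk$ are bounded by multiples of $|k|^2(|qk|^2+|\kappa|^2)/(|k|^4+\varrho^4)$ and $\varrho^2/(|k|^2+\varrho^2)$. Thus
\begin{equation}
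M_{11}=O(\varrho^2),\quad M_{12}=-b_0+O(\varrho),\quad M_{22}=-\frac\Phi\pi+O(1),\qquad\Phi=\int\frac{d^3k}{\Sigma/\Delta+\zeta}=O(\varrho^{-1}).
\end{equation}
For small $Q$, the determinant $-b_0^2+O(\varrho)$ does not vanish, which justifies the deformation in $q$. We obtain $\chi=\Phi/(\pi b_0^2)+O(1)$. By Cauchy's estimate on a disk of radius $\asymp\varrho^4$, the $\zeta$ derivative of the error is $O(\varrho^{-4})$. Since $\Sigma$ is homogeneous of degree four, integration over $q$ gives
\begin{equation}
-\frac{dG}{d\zeta}=\frac{\hat f(0)K_d\,\Delta^{(3+d)/4}}{\pi b_0^2}\,\Gamma\!\left(\frac{5-d}4\right)\zeta^{(d-5)/4}+O\!\left(|\zeta|^{(d-4)/4}\right).
\end{equation}
At $\mu=0$ we have $b_0=4\sqrt\Delta\int_0^\infty(1+x^4)^{-1/2}dx$, so $\pi b_0^2=\Gamma(1/4)^4\Delta$. Equation~(\ref{transfer}) with $\nu=(1-d)/4$ now gives Eq.~(\ref{res4}).

For Eq.~(\ref{res5}), the factorization at $q=0$ gives $\det M_{\rm e}=-w^2L(s)L(-s)<0$ and $Z_0=-1/[wL(s)]$, with $L(s)=4\int_0^\infty dk/E_k$. For small $Q$, the function $\chi$ is therefore an analytic function plus an analytic multiple of $\sqrt{\omega_q-z}$. Its time transform has a uniform expansion in the terms $e^{-i\omega_qt}t^{-3/2-n}$, $n=0,1,\dots$, with coefficients smooth in $\bm q$. The only stationary point of $\omega_q=\omega_0+|\mu|q^2/\omega_0+\cdots$ is $\bm q=0$. The method of stationary phase multiplies Eq.~(\ref{res2}) at $q=0$ by $\hat f(0)(\omega_0/4\pi i|\mu|t)^{d/2}$, which is Eq.~(\ref{res5}).

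It remains to compare $H$ with the complete signal. For $Q$ sufficiently small,
\begin{equation}
\delta|\Delta|(\bm r,t)-2\pi\Delta\,G(0)-H=\begin{cases}O(t^{-3/2}),&\mu>0,\\O(t^{-2}),&\mu\le0,\ d=2,\\O(t^{-\infty}),&\mu\le0,\ d\ne2.\end{cases}\label{res6}
\end{equation}
So $H$ governs the approach of $|\Delta|$ to its limit, with no frequency filter. The only possible exception is $\mu<0$, $d=2$, where the $t^{-2}$ bound comes from low-frequency sound. To prove Eq.~(\ref{res6}), we divide the remaining frequencies smoothly into low, intermediate and high ranges.

Near $z=q=0$, Eq.~(\ref{rep}) shows that $\det M$ is analytic in $(z^2,q^2)$, vanishes at the origin, increases with $q^2$ and decreases with $z^2$. Its zero is the sound branch $\varpi_q$, an odd analytic function of $q$ with positive slope. Since $M_{22}$ also vanishes at the origin, $\chi$ is an analytic function plus $V(q^2)\varpi_q^2/(\varpi_q^2-z^2)$, with $V$ analytic. The pole of Eq.~(\ref{resp}) at $z=0$ gives $2\pi\Delta\,G(0)$. The sound poles are absent for $d=0$, and otherwise give a multiple of
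\begin{equation}
\int_0^Qdq\,q^{d-1}F(q)V(q^2)\,{\rm Re}\left[R(\varpi_q)e^{-i\varpi_qt}\right].
\end{equation}
For odd $d$ the integrand is smooth and even, and the phase is not stationary, so the integral is $O(t^{-\infty})$. For $d=2$, two integrations by parts give $O(t^{-2})$.

At intermediate frequencies away from $\omega_{\rm H}$, the second preliminary fact shows that $M$ is invertible. It is smooth except at critical values of $S$. For $\mu\le0$, $S$ is strictly convex and its only critical value is $\omega_q$. Outside the region $\Theta=1$ this value occurs only for $q$ bounded away from zero. There $d\omega_q/dq>0$, and the $q$ integral is $O(t^{-\infty})$.

For $\mu>0$, the formula $S^2/4=\Delta^2+\eta^2+u^2$ shows that critical points with $S>2\Delta$ lie on the axis $\bm k\parallel\bm q$. Along the axis, $S$ is a small perturbation of $2E_v$, whose critical points $v=0,\pm\sqrt\mu$ are nondegenerate. The transverse curvature is a nonzero multiple of $\eta$. It cannot vanish, because stationarity with $\eta=0$ would force $u=0$ and $S=2\Delta$. By the Morse lemma, $M$ and hence $\chi$ have square-root singularities with smooth coefficients. These contribute $O(t^{-3/2})$, uniformly in $q$.

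At high frequencies, rotate the large-$k$ part of the contour in Eq.~(\ref{rep}) and rescale $k$ by $|z|^{1/2}$. In a sector around the positive axis, $M$ is then asymptotic to the vacuum matrix with eigenvalues $2\pi\sqrt{\pm w}$, uniformly for $q\le Q$. Thus $\chi$ is analytic and $O(|z|^{-1/2})$ there. Lowering the frequency contour gives $O(t^{-\infty})$, and Eq.~(\ref{res6}) is proved.

In conclusion, we have obtained the long-time form of the Higgs oscillation after periodic and localized ramps of the scattering length throughout the BCS-BEC crossover. For $\mu>0$ the pair-breaking edge stays at $2\Delta$ over a whole range of wave numbers. Different Fourier components then do not dephase, and even a spot-like excitation decays only as $1/(t\ln^2t)$. A sudden quench in a slab gives the simple law $H\simeq\Delta\hat f(0)\sin(2\Delta t)/(\pi\mu t)$. For $\mu\le0$ the edge disperses, and each confined direction steepens the decay. The asymptotic exponents are discrete. For weak ramps, the continuous curve of Ref.~\cite{ttn} should therefore be read as an effective exponent over a finite time interval. Nonlinear terms, thermal quasiparticles, collisions and a trapping potential lie outside the present calculation, and each can limit the time over which these tails are visible.

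\end{document}
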